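\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{Ran}}

\title{Feedback Stabilization of Ginzburg--Landau Spiral Waves\\ in Every Nodal Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schneider, de Wolff, and Dai stabilized $m$-armed Ginzburg--Landau spiral waves by noninvasive feedback with spatio-temporal delays. Their result covers the lowest radial nodal class in circular geometry and the two lowest classes in spherical geometry, for small diffusion and kinetic parameters $\eta,\beta$ and small delays. We stabilize all remaining classes. The control is a polynomial in a single control operator of their type and uses no additional symmetry. On the disk, the sphere, and all other convex surfaces of revolution, constant complex gains suffice for every number of arms, every nodal class, and every amplitude. For arbitrary $\eta\neq\beta$ and on an arbitrary surface of revolution, we prove that a spiral wave is stabilizable if and only if the gauge mode spans the kernel of its radial linearization. Here the gains can be chosen constant outside any neighborhood of the spiral tip.
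\end{abstract}

\noindent\textbf{Keywords:} Ginzburg--Landau equation, $m$-armed spiral waves, nodal classes, feedback stabilization, delay control

\section{Introduction}

We study the complex Ginzburg--Landau equation
\begin{equation}\label{gl}
\partial_t\Psi=(1+i\eta)\,\Delta_\M\Psi+\lambda\left(1-|\Psi|^2-i\beta|\Psi|^2\right)\Psi
\end{equation}
for a complex-valued function $\Psi$ on a compact surface of revolution $\M$, with $\eta,\beta\in\R$ and $\lambda>0$. In polar coordinates $(s,\varphi)$, an \emph{$m$-armed spiral wave} is a nonzero solution
\begin{equation}\label{wave}
\Psi_*(t,s,\varphi)=e^{-i\Omega t}\,\psi(s,\varphi),\qquad \psi(s,\varphi)=u(s)\,e^{im\varphi},\qquad m\in\mathbb N,\quad \Omega\in\R.
\end{equation}
Dai \cite{Da} and Dai and Lappicy \cite{DL} constructed such waves for small $\eta,\beta$. They are labeled by their \emph{nodal class} $j\in\mathbb N_0$, the number of interior zeros of $u$ at $\eta=\beta=0$. For a degree-theoretic approach to existence see \cite{GGK}. Many of these waves are unstable, and one would like to stabilize them by a control that vanishes on the wave, as proposed by Pyragas \cite{Py} for periodic orbits.

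Schneider, de Wolff, and Dai \cite{SWD} did so with the control triple method of \cite{Sc}. They added to \eqref{gl} a term $b\,(\Psi-\mathcal C[\Psi])$, where $b$ is real and the control operator $\mathcal C$ combines a phase factor, a time delay, and an isometry of $\M$. Their Theorems 4.1 and 4.2 stabilize the class $j=0$, and in spherical geometry also $j=1$, for small $\eta$, $\beta$, and delay. They posed the other classes as an open problem and suggested searching for further symmetries. For the Chafee--Infante equation on an interval such symmetries exist, and they lead to the convolution controls of Schneider and Dai \cite{SD}. For spiral waves we know of no result beyond \cite{SWD}.

We show that further symmetries are not needed. Our control system is
\begin{equation}\label{control}
\partial_t\Psi=(1+i\eta)\,\Delta_\M\Psi+\lambda\left(1-|\Psi|^2-i\beta|\Psi|^2\right)\Psi+\sum_{k=1}^N b_k\left(\Psi-\mathcal C^k[\Psi]\right),
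\end{equation}
with complex gains $b_k$ and the iterates of the control operator
\begin{equation}\label{operator}
\mathcal C[\Psi](t,s,\varphi):=e^{i(m\zeta-\Omega\tau)}\,\Psi(t-\tau,s,\varphi-\zeta)
\end{equation}
from \cite{SWD}. Since $\mathcal C[\Psi_*]=\Psi_*$, the control is noninvasive for all gains.

Both ingredients of \eqref{control} have a history. Several delays were used by Socolar, Sukow, and Gauthier \cite{SSG} and by Ahlborn and Parlitz \cite{AP}. Fiedler et al.\ \cite{Fi} used a complex gain to overcome the odd-number limitation for a planar rotating wave; see \cite{WS} for limitations that remain. We show that stabilization by \eqref{control} is equivalent to the existence of a path of invertible radial operators. This is in the spirit of the theorem of Youla, Bongiorno, and Lu \cite{YBL}, where the only obstruction to a stable controller lies on the positive real axis. Most of our work consists in constructing the path.

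Section \ref{s:example} explains the idea on the disk and the sphere. Section \ref{s:setting} fixes the setting and the notion of stability. The main results are stated in Section \ref{s:results} and proved in Section \ref{s:proof}.

\section{From complex gains to control -- an example}\label{s:example}

Let $\M$ be the unit disk or the unit sphere, and let $\eta=\beta=0$. Then $\Omega=0$, and we may take $u$ real. Perturbations $V(s)e^{im\varphi}$ are governed by the real-linear operator
\begin{equation}\label{Lreal}
LV=\Delta_mV+\lambda(1-u^2)V-2\lambda u^2\re V,
\end{equation}
where $\Delta_m$ is the Laplacian on the $m$-th Fourier mode. On purely imaginary $V$, the operator $L$ has $j$ positive eigenvalues. The rotation in \eqref{operator} does not detect these modes, so the delays have to stabilize them.

A real number $\mu$ is a radial eigenvalue of the control system exactly when $L-z$ is singular at
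\begin{equation}\label{realpath}
z=\mu-\sum_{k=1}^Nb_k\left(1-e^{-k\mu\tau}\right).
\end{equation}
As $\mu$ runs from $0$ to $\infty$, so does $z$. For real gains it must meet every positive eigenvalue of $L$. For complex gains it can make a detour. However, $L$ is only real-linear, so the set where $L-z$ is singular consists in general of curves, and these might enclose the origin. We will prove that they never meet the imaginary axis away from $z=0$. We will also prove that one detour is enough to control all complex eigenvalues and all Fourier modes.

\begin{theorem}[All nodal classes on the disk and the sphere]\label{t:example}
Let $\eta=\beta=0$, $m\in\mathbb N$, and $j\in\mathbb N_0$, and let $\psi_j$ be an $m$-armed vortex equilibrium of class $j$ as in Lemma \ref{l:exist}, on the unit disk or the unit sphere. For all but finitely many $\zeta\in S^1$ and all $\tau>0$ outside finitely many arithmetic progressions, there are constants $b_1,\dots,b_N\in\C$ for which $\psi_j$ is a locally exponentially stable solution of \eqref{control}, up to gauge symmetry.
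\end{theorem}

This is a special case of Theorem \ref{t:convex} below.

\section{Setting, existence, and stability}\label{s:setting}

We use the setting of \cite{SWD}. The metric of $\M$ is $ds^2+a(s)^2d\varphi^2$ for $s\in[0,s_*]$, where $a\in C^2$, $a(0)=0$, $a'(0)=1$, and $a>0$ on $(0,s_*)$. In \emph{circular geometry} $a(s_*)>0$, and we impose
\[
\alpha_1\Psi+\alpha_2\,\partial_s\Psi=0\quad\text{at }s=s_*,\qquad \alpha_1\alpha_2\ge0,\quad(\alpha_1,\alpha_2)\in\R^2\setminus\{0\}.
\]
In \emph{spherical geometry} $a(s)=a(s_*-s)$. Put $s_1:=s_*$ in the first case and $s_1:=s_*/2$ in the second. We call $\M$ \emph{convex} if
\begin{equation}\label{convex}
a'\ge0\quad\text{and}\quad a''\le0\qquad\text{on }[0,s_1].
\end{equation}
The disk and the sphere are convex. In spherical geometry, \eqref{convex} means that the Gauss curvature is nonnegative.

We identify $V(s)e^{im\varphi}$ with $V(s)$, so that $\Delta_mV=V''+(a'/a)V'-m^2V/a^2$. Let $\lambda_0^m<\lambda_1^m<\cdots$ be the eigenvalues of $-\Delta_m$. The following result is from \cite{Da,DL}; see also \cite[Lemma 3.1]{SWD}.

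\begin{lemma}[Existence]\label{l:exist}
For $m\in\mathbb N$, $j\in\mathbb N_0$, and $\lambda>\lambda_j^m$, the equation $\Delta_mu+\lambda(1-u^2)u=0$ has a real solution $u_j$ with exactly $j$ zeros in $(0,s_*)$. In spherical geometry it satisfies $u_j(s_*-s)=(-1)^ju_j(s)$.
\end{lemma}

We call any such $\psi_j=u_je^{im\varphi}$ a \emph{vortex equilibrium of class $j$}.

A dot will denote $a\,d/ds$. We recall the behavior at the tip $s=0$ of a linear equation $\ddot V=m^2V+a^2(c_1V+c_2\overline V)$ with bounded coefficients. By the usual Volterra equation, its solutions of finite energy, which we call \emph{regular}, are parametrized by $v\in\C$ through
\begin{equation}\label{tip}
V=s^m(v+o(1)),\qquad \dot V=s^m(mv+o(1))\qquad(s\to0).
\end{equation}
They depend smoothly on $c_1,c_2\in L^\infty$, and \eqref{tip} is uniform on bounded sets of coefficients.

Now fix any spiral wave \eqref{wave}. In the frame rotating with $e^{-i\Omega t}$, the linearization of \eqref{gl} is
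\[
\mathcal LV=(1+i\eta)\Delta_\M V+\left(\lambda+i\Omega-2\lambda(1+i\beta)|\psi|^2\right)V-\lambda(1+i\beta)\psi^2\,\overline V.
\]
We fix $\Lambda>1$ such that
\begin{equation}\label{dissipative}
\re\int_\M\overline V\,\mathcal LV\le-\|\nabla V\|_{L^2}^2+(\Lambda-1)\|V\|_{L^2}^2.
\end{equation}
The \emph{radial linearization} $L$ is the restriction of $\mathcal L$ to functions $V(s)e^{im\varphi}$. Gauge symmetry gives $L[iu]=0$. The wave is \emph{nondegenerate} if $\ker L=\R\,iu$.

We complexify by treating $V$ and $\overline V$ as independent. The complexified space is the orthogonal sum of the invariant subspaces
\[
X_n:=\left\{\left(v_1(s)e^{i(n+m)\varphi},\,v_2(s)e^{i(n-m)\varphi}\right)\right\},\qquad n\in\Z.
\]
Let $\mathcal L_n$ be the part of $\mathcal L$ in $X_n$. Thus $\mathcal L_0$ is the complexification of $L$. We allow the gains to be bounded functions of $s$. A gain $b$ acts on $X_n$ as $\mathbf b:=\operatorname{diag}(b,\overline b)$, and the characteristic operators of \eqref{control} are
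\begin{equation}\label{char}
\mathcal D_n(\mu):=\mu-\mathcal L_n-\sum_{k=1}^N(1-w^k)\,\mathbf b_k,\qquad w=e^{-\mu\tau-in\zeta}.
\end{equation}
As in \cite{SWD}, the wave is \emph{stabilized} if the trivial eigenvalue is algebraically simple and all other eigenvalues have negative real part. Explicitly:
\begin{itemize}
\item[(S1)] $\mathcal D_n(\mu)$ is invertible whenever $\re\mu\ge0$ and $(n,\mu)\ne(0,0)$;
\item[(S2)] $\ker L=\R\,iu$ and $\left(1-\tau\sum_kk\,b_k\right)iu\notin\ran L$.
\end{itemize}
These conditions imply local exponential stability with asymptotic phase in $C([-N\tau,0],H^1)$. Indeed, the linearized semiflow is eventually compact; see \cite{He,Wu}. By (S1)--(S2) it therefore converges in norm to a projection onto $\R\,i\psi$. For a large fixed time, the nonlinear semiflow thus maps $\psi+v$, with $v$ small, to $e^{i\omega}(\psi+\tilde v)$ with $|\omega|\le C\|v\|$ and $\|\tilde v\|\le\|v\|/2$. Gauge symmetry allows us to iterate this step.

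\section{Polynomial controls and main results}\label{s:results}

Let $\mathcal G$ be a linear space of bounded functions $[0,s_*]\to\C$. We call a spiral wave \emph{stabilizable with gains in $\mathcal G$} if there is a finite set $\mathcal S\subset(\Z\times\R)\setminus\{(0,0)\}$ with the following property. Whenever $\tau>0$ and $\zeta\in S^1$ satisfy
\begin{equation}\label{nonres}
n\zeta+\omega\tau\notin2\pi\Z\qquad\text{for all }(n,\omega)\in\mathcal S,
\end{equation}
the wave is stabilized by \eqref{control} for some $N$ and some $b_1,\dots,b_N\in\mathcal G$.

For all but finitely many $\zeta$, condition \eqref{nonres} excludes only finitely many arithmetic progressions of delays. In particular it admits all sufficiently small $\tau>0$, as well as arbitrarily large ones.

\begin{theorem}[Stabilization of all nodal classes by constant gains]\label{t:convex}
Let $\M$ be convex, and let $m\in\mathbb N$, $j\in\mathbb N_0$, and $\lambda>\lambda^m_j$. Every vortex equilibrium $\psi_j$ of class $j$ continues to a smooth family of spiral waves, defined for $(\eta,\beta)$ in an open neighborhood of the whole line $\eta=\beta$, with $(\Omega,\psi)=(\lambda\eta,\psi_j)$ on that line. Each wave of this family is stabilizable with constant gains $b_k\in\C$.
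\end{theorem}

For $\varrho\in(0,s_*)$, let $\mathcal G_\varrho$ be the space of smooth functions $[0,s_*]\to\C$ that are constant on $[\varrho,s_*]$.

\begin{theorem}[Stabilization for arbitrary parameters and surfaces]\label{t:general}
Let $\M$ be any surface as in Section \ref{s:setting}, and let $\lambda>0$ and $\eta\ne\beta$ be arbitrary. For every spiral wave \eqref{wave} the following statements are equivalent:
\begin{itemize}
\item[(i)] The wave is nondegenerate.
\item[(ii)] For every $\varrho\in(0,s_*)$, it is stabilizable with gains in $\mathcal G_\varrho$.
\item[(iii)] It is stabilized by \eqref{control} for some $\tau$, some $\zeta$, and some bounded radial gains.
\end{itemize}
\end{theorem}

We add three remarks on the relation to \cite{SWD}.
\begin{itemize}
\item Near $(\eta,\beta)=(0,0)$, the waves of Theorem \ref{t:convex} are those considered in \cite{SWD}. The theorem solves the problem posed there for the disk with any of the boundary conditions above, for the sphere, and for all other convex surfaces.
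\item Theorem \ref{t:general} has no smallness assumption and no bound on the unstable dimension. It allows a Jordan block at the gauge mode and any number of nonradial zero modes. Its only condition on the wave is necessary.
\item The class of controls in \cite{SWD} has to be enlarged. By Lemma \ref{l:real}, at $\eta=\beta=0$ no finite sum of their control terms with real gains stabilizes any of the remaining classes.
\end{itemize}

Two questions remain open. First, we do not know for which parameters and surfaces beyond Theorem \ref{t:convex} constant gains suffice, although Lemma \ref{l:criterion} gives an exact criterion. Second, $N$ and the gains depend on the wave and on $(\tau,\zeta)$. Our construction may require a large $N$, and we do not estimate the rate of convergence.

\section{Proof of feedback stabilization}\label{s:proof}

The proof has three parts. We first reduce stabilization to the existence of a path. We then construct a path of constants on convex surfaces. Finally we construct a path in $\mathcal G_\varrho$ for $\eta\neq\beta$.

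\subsection{Reduction to gain paths}

A \emph{gain path in $\mathcal G$} is a curve $z:[0,1]\to\mathcal G$, of class $C^1$ in the supremum norm, such that
\begin{itemize}
\item[(P1)] $z(0)=0$ and $\re z(1)\ge\Lambda$;
\item[(P2)] $L-z(\theta)$ is invertible for $0<\theta\le1$;
\item[(P3)] $\ker L=\R\,iu$ and $z'(0)\,iu\notin\ran L$.
\end{itemize}
Regard $L$ as a Fredholm operator of index zero from the form domain $\mathcal V$ of $\Delta_m$ to its dual $\mathcal V^*$. Let $\mathcal V_0$ be a closed complement of $\R\,iu$ in $\mathcal V$. Then (P2)--(P3) say exactly that
\begin{equation}\label{bordered}
\R\times\mathcal V_0\to\mathcal V^*,\qquad(c,V)\mapsto(L-z(\theta))V-c\,\theta^{-1}z(\theta)\,iu
\end{equation}
is invertible for all $\theta\in[0,1]$, where $\theta^{-1}z(\theta)$ is read as $z'(0)$ at $\theta=0$. Hence (P2)--(P3) are \emph{open conditions}. They persist under small changes of the wave and its parameters. They also persist under changes of $z$ that fix $z(0)=0$ and are $C^1$-small in the norm of operators $\mathcal V\to\mathcal V^*$.

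\begin{lemma}[A scalar filter]\label{l:filter}
For each $\varepsilon\in(0,1)$ there is a real polynomial $F$ with $F(1)=0$ such that, for all $|w|\le1$,
\begin{itemize}
\item[(i)] $\operatorname{dist}(F(w),[0,1])\le\varepsilon$;
\item[(ii)] $|F(w)-1|\le\varepsilon$ or $|1-w|\le\varepsilon|F(w)|$.
\end{itemize}
In particular, $|F'(1)|\ge1/\varepsilon$.
\end{lemma}

\begin{proof}
For $M>0$ the function $F_M(w):=M^{-1}\log\left(1+e^M(1-w)\right)$ is holomorphic near the closed unit disk. On this disk, $0\le\re F_M\le1+M^{-1}\log3$ and $|\im F_M|\le\pi/(2M)$. If $\re F_M\le1-\varepsilon/4$, then
\[
|1-w|=e^{-M}\left|e^{MF_M}-1\right|\le Me^{-M\varepsilon/4}|F_M|.
\]
So for large $M$, the function $F_M$ satisfies (i) and (ii) with $\varepsilon/2$ in place of $\varepsilon$. The quotient $F_M(w)/(1-w)$ is holomorphic and has no zeros near the closed disk. Replacing it by a Taylor polynomial of high degree changes $F_M$ by an arbitrarily small relative error. This gives $F$. The last claim follows from (ii) as $w\to1$.
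\end{proof}

\begin{lemma}[Path criterion]\label{l:criterion}
If there is a gain path in $\mathcal G$, then the wave is stabilizable with gains in $\mathcal G$. Conversely, if the wave is stabilized for one choice of $\tau$, $\zeta$, and $b_k\in\mathcal G$, and if $1\in\mathcal G$, then there is a gain path in $\mathcal G$.
\end{lemma}

\begin{proof}
For the converse, take the curve \eqref{realpath} on a long interval $0\le\mu\le\mu_0$.

Now let $z$ be a gain path. By openness and Bernstein approximation we may assume that $z(\theta)=\sum_{l\ge1}\theta^lz_l$ is a polynomial. Put $\mathbf z(\theta):=\sum_l\theta^l\mathbf z_l$ for $\theta\in\C$, and let
\[
\mathcal Z_n:=\left\{(\theta,\mu)\in\C^2:\ \mu+\mathbf z(\theta)-\mathcal L_n\text{ is not invertible}\right\}.
\]
This is a closed analytic set, being locally the zero set of a Lyapunov--Schmidt determinant. We record three facts.
\begin{itemize}
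\item[(a)] If $(\theta,\mu)\in\mathcal Z_n$, $\re\mu\ge0$, and $\theta$ lies in a bounded set, then $|\mu|+|n|$ is bounded. Indeed, $\mathcal L_n$ is a uniformly bounded perturbation of $\operatorname{diag}((1+i\eta)\Delta_{n+m},(1-i\eta)\Delta_{n-m})$. Moreover $-\Delta_l\ge l^2/\max a^2$, and $|\mu+(1\pm i\eta)x|\ge c_\eta(|\mu|+x)$ for $x\ge0$, with $c_\eta>0$.
\item[(b)] $(1,\mu)\notin\mathcal Z_n$ for $\re\mu\ge0$, by \eqref{dissipative} and (P1).
\item[(c)] $\|(\mathbf z(\theta)-\mathcal L_0)^{-1}\|\le C/|\theta|$ for small complex $\theta\ne0$, since the complexification of \eqref{bordered} is invertible near $\theta=0$.
\end{itemize}

\emph{Step 1: Finitely many resonances.} Define
\[
\mathcal S:=\{(n,\omega)\in\Z\times\R:\ (n,\omega)\neq(0,0),\ (\theta,i\omega)\in\mathcal Z_n\text{ for some }\theta\in[0,1]\}.
\]
By (a), only finitely many $n$ occur. Each of these points $(\theta,i\omega)$ lies in the analytic set
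\[
\mathcal Y_n:=\{(\theta,\mu)\in\mathcal Z_n:\ (\overline\theta,-\overline\mu)\in\mathcal Z_n\}.
\]
One of $\mu$ and $-\overline\mu$ has nonnegative real part. Hence the projection of $\mathcal Y_n$ to the $\theta$-plane is proper by (a), and it omits $\theta=1$ by (b). By Remmert's theorem, the image of an analytic set under a proper holomorphic map is analytic \cite{GR}. The image is therefore a closed discrete subset of $\C$. Each fiber is a bounded subset of a discrete spectrum, hence finite. So $\mathcal S$ is finite.

\emph{Step 2: The gains.} Assume \eqref{nonres}, take $F$ from Lemma \ref{l:filter}, and expand $z(F(w))=\sum_{k=0}^Nb_kw^k$. Since $F$ is real and $z(F(1))=0$, the gains $b_1,\dots,b_N\in\mathcal G$ give
\[
\mathcal D_n(\mu)=\mu+\mathbf z(F(w))-\mathcal L_n,\qquad w=e^{-\mu\tau-in\zeta}.
\]
We have $\sum_kk\,b_k=F'(1)z'(0)$ and $|F'(1)|\ge1/\varepsilon$. So (P3) implies (S2) for small $\varepsilon$.

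Suppose that (S1) fails at points $(n_\varepsilon,\mu_\varepsilon)$ along a sequence $\varepsilon\to0$. Let $w_\varepsilon$ be the corresponding value of $w$, and put $\theta_\varepsilon:=F(w_\varepsilon)$. By Lemma \ref{l:filter}(i) and (a), we may assume that $n_\varepsilon=n$ and $(\theta_\varepsilon,\mu_\varepsilon)\to(\theta,\mu)\in\mathcal Z_n$ with $\theta\in[0,1]$. By (b), $\theta\neq1$. So Lemma \ref{l:filter}(ii) eventually gives
\[
|1-w_\varepsilon|\le\varepsilon|\theta_\varepsilon|.
\]
Hence $\mu=i\omega$ with $n\zeta+\omega\tau\in2\pi\Z$. Now \eqref{nonres} forces $n=0$ and $\mu=0$, and then (P2) forces $\theta=0$. For small $\varepsilon$ we obtain
\[
0<|\mu_\varepsilon|\le\frac2\tau|1-w_\varepsilon|\le\frac{2\varepsilon}\tau|\theta_\varepsilon|.
\]
By (c) and a Neumann series, $\mathcal D_0(\mu_\varepsilon)$ is invertible once $2C\varepsilon<\tau$. This is a contradiction.
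\end{proof}

\begin{lemma}[Failure of real gains]\label{l:real}
Let $\eta=\beta=0$, and let $j\ge1$ in circular geometry or $j\ge2$ in spherical geometry. Add to \eqref{gl} finitely many terms $b_k(\Psi-\mathcal C_k[\Psi])$ with $b_k\in\R$. Here each $\mathcal C_k$ has the form \eqref{operator} with its own $\tau_k\geq0$ and $\zeta_k$, and in spherical geometry it may be composed with $\Psi\mapsto(-1)^j\Psi(t,s_*-s,\varphi)$. Then the linearization at $\psi_j$ has a positive eigenvalue.
\end{lemma}

\begin{proof}
By Sturm theory, $\Delta_m+\lambda(1-u_j^2)$ has $j$ positive eigenvalues, and in spherical geometry the parities of the eigenfunctions alternate; see \cite[Lemma 5.2]{SWD}. Choose a real eigenfunction $v$ with eigenvalue $\hat\mu>0$, of the same parity as $u_j$ in the spherical case. Then $ie^{\mu t}v\,e^{im\varphi}$ solves the linearized control system if $\mu-\sum_kb_k(1-e^{-\mu\tau_k})=\hat\mu$. This equation has a positive root by the intermediate value theorem.
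\end{proof}

\subsection{Constant gains on convex surfaces}

In this subsection $\M$ is convex, $u=u_j$, and $L$ is the operator \eqref{Lreal}. The key is the following spectral fact.

\begin{lemma}[The imaginary axis is free]\label{l:axis}
The operator $L-i\omega$ is invertible for every real $\omega\ne0$, and $\ker L=\R\,iu$.
\end{lemma}

The first claim says that the Gross--Pitaevskii linearization at $\psi_j$ has no nonzero real eigenvalue with a radial eigenfunction. The second is the hyperbolicity statement of \cite{DL}; our argument yields it as well. We divide by a positive solution, as Lassoued and Mironescu \cite{LM} did, and construct a monotone quadratic form. This approach was suggested by the work of Gallay and Pelinovsky \cite{GP} on periodic waves on the line, where integrability supplies a conserved form.

For $j=0$ the lemma is immediate. In this case $\Delta_m+\lambda(1-u^2)\le0$, with kernel $\C u$. Testing $LV=i\omega V$ with $V$ gives $V\in\R\,iu$, and then $\omega V=0$. So we assume $j\ge1$ until the lemma is proved. Then $u$ has a zero in $(0,s_1]$.

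\subsubsection{Reduction to a damped oscillator}

\begin{lemma}\label{l:reference}
The equation $\Delta_mU+\lambda(1-U^2)U=0$ has a regular solution with $0<U<1$ on $(0,s_1]$ and $U'(s_1)=0$. The function $p:=\dot U/U$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
Minimize $\int_0^{s_1}\left(U'^2+m^2U^2/a^2-\lambda U^2+\lambda U^4/2\right)a\,ds$ with a free end at $s_1$. Since $u(s_1)u'(s_1)\le0$, the function $u$ has negative energy, so a minimizer is nonzero. Replacing it by $\min(|U|,1)$ and using the equation gives $0<U<1$.

We have $\ddot U=(m^2-\Theta)U$ with $\Theta:=\lambda a^2(1-U^2)$. Suppose that $\dot U<0$ on a maximal interval. Then $\dot U$ vanishes at both ends, $\ddot U\le0$ at the left end, and $\Theta$ increases strictly. So $\ddot U<0$ inside, which is absurd. Hence $p\ge0$.

Next, $\dot p=m^2-\Theta-p^2$, and therefore
\[
(U^2\dot p)^{\textstyle\cdot}=2\lambda a^2U^2\left[U^2p-a'(1-U^2)\right].
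\]
Suppose that $\dot p>0$ on a maximal interval. It cannot start at $s=0$, since $p(0)=m$ and $p>m$ implies $\dot p<0$. So at its left end $\dot p=0$ and the bracket is nonnegative. By \eqref{convex}, the bracket is nondecreasing on the interval. Thus $U^2\dot p$ is nondecreasing, the interval extends to $s_1$, and $p(s_1)>0$. This contradicts $U'(s_1)=0$.
\end{proof}

Introduce $x:=\sqrt\lambda\int_0^sU\,ds\in[0,x_1]$, and set
\[
y:=\frac uU,\qquad A:=aU^3,\qquad f:=\frac{A_x}A=\frac{a_s+3p}{\sqrt\lambda\,aU},\qquad \ell:=\frac{2U_x}U=\frac{2p}{\sqrt\lambda\,aU},\qquad\nu:=-f_x.
\]
\emph{For the rest of this subsection, primes denote derivatives in $x$.} Then
\begin{equation}\label{osc}
y''+fy'+(1-y^2)y=0.
\end{equation}
The function $aUf$ is nonnegative and nonincreasing, and $(aU)'=(f-\ell)\,aU$. Thus
\begin{equation}\label{friction}
0\le\ell\le\tfrac23f,\qquad\nu\ge f(f-\ell)\ge\tfrac13f^2.
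\end{equation}
We may assume $y(0)>0$. We have $Ay'=-\int_0^xA(1-y^2)y$. If $y(0)\ge1$, then $y$ would be constant or increasing. Since $y$ has a zero, $0<y(0)<1$. The same formula and \eqref{tip} give
\begin{equation}\label{tiplimit}
y'=O(s^{m+1}),\qquad\frac{-fy'}{y(1-y^2)}\to\frac{3m+1}{4m+2}<1\qquad(x\to0).
\end{equation}
The function $(1-y^2)^2-2y'^2$ is positive at $x=0$ and has derivative $4fy'^2\ge0$. Hence $|y|<1$, and we can define
\[
\rho:=\sqrt{1-y^2},\qquad R:=\sqrt{\rho^4-2y'^2},\qquad D_0:=y'^2+y^2\rho^2,\qquad D:=y'^2-yy''=D_0+fyy'.
\]
Note that $0<R\le\rho^2\le1$. From \eqref{osc} we get
\begin{equation}\label{derivs}
R'=\frac{2fy'^2}R,\qquad D_0'=-2fy'^2-2y^3y',\qquad(AD)'=-A\,yy'\,(2y^2+\nu).
\end{equation}
Where $yy'\ge0$ we have $D\ge D_0>0$, and where $yy'<0$ the function $AD$ increases. So $D>0$ on $(0,x_1]$. By \eqref{tiplimit}, $D$ also has a positive limit at $0$. We put $T:=-yy'/D$.

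\subsubsection{Construction of a multiplier}

For two functions $\kappa,\vartheta$ of $x$, write $g:=\kappa y^2$ and
\[
\mathcal R[\kappa,\vartheta]:=\kappa'-\ell\kappa-2T(2-g-\vartheta).
\]
We call the pair $(\kappa,\vartheta)$ \emph{admissible} if
\begin{equation}\label{admissible}
\kappa\ge0,\qquad g\le4,\qquad\vartheta^2\le2\nu\kappa\,(1-g/4).
\end{equation}
The map $\mathcal R$ is affine, and the admissible pairs form a convex set.

\begin{lemma}[Multiplier]\label{l:multiplier}
There is an admissible pair on $(0,x_1]$ with $\mathcal R[\kappa,\vartheta]=0$ almost everywhere, such that $\kappa$ is bounded, locally Lipschitz, and positive at the zeros of $y$.
\end{lemma}

\begin{proof}
We use barriers. For $c\in\R$ let $\kappa_c:=(2\rho^2+cR)/D_0$. By \eqref{derivs},
\begin{equation}\label{residual}
D_0\,\mathcal R[\kappa_c,\vartheta]=2fy'^2\left(\frac cR+\kappa_c+\frac{y^2(g-2)}D\right)-\ell D_0\kappa_c+2TD_0\vartheta.
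\end{equation}

\emph{Step 1: A lower barrier.} Let $\underline\kappa:=\kappa_{-2}$. Then $\underline\kappa\ge0$ and $\underline\kappa y^2\le2$, and $\underline\kappa>0$ where $y'\ne0$. Moreover,
\[
D_0\ge y'^2=\tfrac12(\rho^2+R)(\rho^2-R)\ge R(\rho^2-R),
\]
so $\underline\kappa\le2/R$. Hence $(\underline\kappa,0)$ is admissible, and \eqref{residual} gives $\mathcal R[\underline\kappa,0]\le0$.

\emph{Step 2: Coordinates on an initial interval.} Let $x_0$ be the first point where $y'^2=y^2\rho^2$. It precedes the first zero of $y$, so $y'<0<y$ on $(0,x_0]$. On this interval put
\[
q:=\frac{-y'}{y\rho^2},\quad \xi:=y^2q^2,\quad r:=\frac R{\rho^2}=\sqrt{1-2\xi},\quad\Sigma:=1+\rho^2q^2,\quad\sigma:=\frac{fq}\Sigma,\quad d:=\Sigma-fq.
\]
Then $0<\xi<\frac12$, $1<\Sigma\le2$, and $0<d\le\Sigma$. Also
\[
D_0=y^2\rho^2\Sigma,\qquad D=y^2\rho^2d=(1-\sigma)D_0,\qquad T=q/d,
\]
and \eqref{osc} yields
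\[
q'=d-2\xi,\qquad q\,\xi'=2\xi(r^2-fq),\qquad q\,\Sigma'=2(\Sigma-1)(d-\xi).
\]
We claim that
\begin{equation}\label{sigma}
\sigma<r^2\qquad\text{on }(0,x_0].
\end{equation}
This says that $f<Q:=r^2\Sigma/q$. It holds near $0$ by \eqref{tiplimit}. At a point where $f=Q$ we have $d=2\xi\Sigma$, and therefore
\[
qQ'/Q=2\xi(\Sigma-1)(3-1/\Sigma)>0.
\]
Since $f'\le0$, there is no first such point.

\emph{Step 3: An upper barrier on $(0,x_0]$.} Let $\Gamma:=2+\sqrt2\,r$, so that $\kappa_{\sqrt2}\,y^2=\Gamma/\Sigma$. Note that $\Gamma\geq3$ for $\xi\le\frac14$, and $\Gamma<3$ for $\xi>\frac14$. Define
\[
(\overline\kappa,\overline\vartheta):=
\begin{cases}
\left(12q^2,\ 2\sqrt2\,r^2fq\right)&\text{if }12\xi\Sigma\le\Gamma,\\[2pt]
\left(\kappa_{\sqrt2},\ f/(\sqrt2\,y)\right)&\text{if }12\xi\Sigma>\Gamma.
\end{cases}
\]
Thus $\overline\kappa=\min(12q^2,\kappa_{\sqrt2})$ is locally Lipschitz. It exceeds $\underline\kappa$, because $\Sigma y^2\underline\kappa=2-2r\le4\xi$. We show that the pair is admissible and that $\mathcal R[\overline\kappa,\overline\vartheta]\ge0$ almost everywhere.

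In the first case $\xi\le\frac14$ and $g=12\xi\le3$. Admissibility follows from \eqref{friction} and $(1-2\xi)^2\le1-3\xi$. Using $\ell\le\frac23f$ and $fq=\Sigma-d$, we find
\[
\frac d{2q}\,\mathcal R\ge12d(d-2\xi)-4d(\Sigma-d)-2+12\xi+2\sqrt2\,(1-2\xi)(\Sigma-d).
\]
The right-hand side is affine in $\xi$ and in $\Sigma$ separately, so it suffices to check the corners of $[0,\frac14]\times[1,2]$. At each corner it is a quadratic polynomial in $d$ with leading coefficient $16$ and negative discriminant:
\[
\begin{array}{c|cccc}
(\xi,\Sigma)&(0,1)&(0,2)&(\frac14,1)&(\frac14,2)\\[2pt]\hline
\rule{0pt}{13pt}\text{discriminant}&152-112\sqrt2&200-224\sqrt2&38-44\sqrt2&134-100\sqrt2
\end{array}
\]
Hence $\mathcal R>0$.

In the second case $g=\Gamma/\Sigma$. Considering $\xi\le\frac14$ and $\xi>\frac14$ separately, we see that $\xi\Sigma\ge\frac14$ and $1\le g\le3$. So $g(4-g)\ge3$, and admissibility follows from \eqref{friction}. Formula \eqref{residual} gives
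\[
D_0\,\mathcal R\ge2f\rho^2\xi\left\{\frac{\sqrt2}r+\frac\Gamma\xi\left(\frac23-\frac1\Sigma\right)+\frac1d\left[\frac\Sigma{\sqrt{2\xi}}+\frac\Gamma\Sigma-2\right]\right\}.
\]
The square bracket is at least $\Sigma+2/\Sigma-2>0$, and $d\le\Sigma$. So $\Sigma$ times the expression in braces is at least
\begin{equation}\label{lastbound}
\Sigma\left(\frac{\sqrt2}r+\frac1{\sqrt{2\xi}}\right)-2+\Gamma\left(\frac1\Sigma+\frac{2\Sigma-3}{3\xi}\right).
\end{equation}
Since $r\sqrt{2\xi}\le\frac12$, the first term is at least $2(2\sqrt2)^{1/2}>3.3$. The last parenthesis is positive for $\Sigma\ge\frac32$. For $1\le\Sigma\le\frac32$ it is at least $1/\Sigma+\frac43\Sigma(2\Sigma-3)$, which increases from the value $-\frac13$ at $\Sigma=1$. As $\Gamma<3.6$, the expression \eqref{lastbound} exceeds $3.3-2-1.2>0$.

\emph{Step 4: The solution on $(0,x_0]$.} Set $\kappa=(1-\theta)\underline\kappa+\theta\overline\kappa$ and $\vartheta=\theta\overline\vartheta$. The equation $\mathcal R[\kappa,\vartheta]=0$ becomes the linear equation
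\[
(\overline\kappa-\underline\kappa)\,\theta'=-(1-\theta)\,\mathcal R[\underline\kappa,0]-\theta\,\mathcal R[\overline\kappa,\overline\vartheta].
\]
By Steps 1 and 3, the interval $[0,1]$ is forward invariant. Start solutions with $\theta=0$ at a sequence of points tending to $0$, and pass to a subsequence along which $\theta(x_0)$ converges. The limit is a solution on $(0,x_0]$ with values in $[0,1]$. The resulting pair is admissible by convexity, and $\kappa\le12q^2$ is bounded.

\emph{Step 5: The solution on $[x_0,x_1]$.} We continue $\kappa$ by solving $\mathcal R[\kappa,0]=0$, and we take $\vartheta=0$. Step 1 gives $\kappa\ge\underline\kappa$. It remains to prove $g\le4$. We compare
\[
Z:=\kappa D\qquad\text{with}\qquad\overline Z:=(1+R)(2-f)-2y^2.
\]
At $x_0$ we have $\rho q=1$. Hence $f=2\rho\sigma<2$ and $2/\rho=2\sqrt{1+\xi}\le2+\xi$ there. Also \eqref{sigma} gives $\sigma\le r$ and $\xi\le(1-\sigma)/2$. Consequently, at $x_0$,
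\begin{align*}
\overline Z/\rho^2&=2+2r-\sigma(2/\rho+2\rho r)\ge(2+2r)(1-\sigma)-\sigma\xi\\
&\ge(2+\tfrac32r)(1-\sigma)\ge\Gamma(1-\sigma)\ge Z/\rho^2.
\end{align*}

Since $R\le\rho$, we have everywhere
\begin{equation}\label{Zbound}
\overline Z\le(1+R)(2\rho-f).
\end{equation}
Together with $D\ge|yy'|(2\rho-f)$, this gives $T_+\overline Z\le1+R$, where $T_+:=\max(T,0)$. On $[x_0,x_1]$ we compute from \eqref{derivs} that
\[
Z'=-(f-\ell)Z-4yy'+\nu TZ,\qquad\overline Z'=R'(2-f)+\nu(1+R)-4yy'.
\]
There $Z\ge0$, $\ell\le f<2$, and $R'\ge0$. Thus $(Z-\overline Z)'\le\nu T_+(Z-\overline Z)$, and Gronwall's inequality yields $0\le Z\le\overline Z$. Now \eqref{Zbound} forces $f\le2\rho$. Using $R\le\rho^2$, we conclude that
\[
Z\le4\rho^2-f(1+\rho^2)\le4\rho^2-2\rho f\le4\rho^2-f^2.
\]
Since $4D=(2y'+fy)^2+y^2(4\rho^2-f^2)$, it follows that $g=Zy^2/D\le4$.
\end{proof}

\subsubsection{A monotone quadratic form}

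\begin{proof}[Proof of Lemma \ref{l:axis}]
Since $L$ is Fredholm of index zero, it suffices to determine the solutions of $LV=i\omega V$ for $\omega\in\R$. In spherical geometry we may assume that $V$ is even or odd about the equator. The function $W:=V/U$ solves
\begin{equation}\label{Weq}
W''+fW'+(1-y^2)W=yH+iKW,\qquad H:=2y\re W,\qquad K:=\frac\omega{\lambda U^2}.
\end{equation}
Note that $K'=-\ell K$. Define $\chi$, $\epsilon$, $G$, and $I$ by
\[
D\chi=y'W-yW',\qquad D\epsilon=y'W'-y''W,\qquad G:=H-2yy'\chi,\qquad I:=\im(\overline\chi\epsilon).
\]
Then
\[
W=y'\chi+y\epsilon,\qquad H-2yW=G-2y^2\epsilon,\qquad DI=\im(\overline WW'),\qquad yI=\im(\overline\chi W).
\]
From \eqref{osc}, \eqref{derivs}, and \eqref{Weq} we obtain
\begin{align*}
D\chi'&=-y^2G-iKyW+\nu yy'\chi,\\
A^{-1}(AD\epsilon)'&=y'\left(y(G-2y^2\epsilon)+iKW-\nu W\right),\\
A^{-1}(ADI)'&=K|W|^2+y\im(\overline WG)-2y^3y'I.
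\end{align*}
The identity $\re\big(\overline H(H-2yW)\big)=0$ reads
\[
|G|^2+2\re\left(-y^2\overline\epsilon\,G+yy'\,\overline\chi\,(G-2y^2\epsilon)\right)=0.
\]
Combining it with the first two equations gives
\[
-2A^{-1}\big(AD\re(\overline\chi\epsilon)\big)'=|G|^2+2\nu|y'\chi|^2+4Kyy'I.
\]
Take $(\kappa,\vartheta)$ from Lemma \ref{l:multiplier}, and set
\[
\Phi:=AD\left(\kappa KI-2\re(\overline\chi\epsilon)\right).
\]
The coefficient of $KI$ in $\Phi'/A$ is $D(\kappa'-\ell\kappa)+2yy'(2-g)$. This equals $2yy'\vartheta$, because $\mathcal R[\kappa,\vartheta]=0$. Therefore
\begin{equation}\label{monotone}
\frac{\Phi'}A=|G|^2+2\nu|y'\chi|^2+\kappa|KW|^2+\kappa y\im\big(\overline{KW}\,G\big)+2\vartheta\im\big(\overline{y'\chi}\,KW\big).
\end{equation}
Complete the squares in $G$ and in $y'\chi$. By \eqref{admissible},
\begin{equation}\label{positive}
\frac{\Phi'}A\ge\left(\kappa\Big(1-\frac g4\Big)-\frac{\vartheta^2}{2\nu}\right)|KW|^2\ge0,
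\end{equation}
where the quotient is read as $0$ if $\nu=0$.

We check that $\Phi$ vanishes at both ends. Near the tip, $A=O(s^{3m+1})$, $K=O(s^{-2m})$, and $W=O(1)$. Integrating \eqref{Weq} gives $W'=O(s^{1-m})$. By \eqref{tiplimit}, $\chi=O(s^{1-m})$ and $\epsilon=O(1)$. Hence $\Phi=O(s^2)$.

At $x_1$ we have $\chi=0$ whenever $V$ and $u$ satisfy the same boundary condition. This covers circular geometry, and spherical geometry with equal parities. For opposite parities we use $f(x_1)=0$. At $x_1$, either $y'=W=0$ or $y=y''=W'=0$. In both cases $\epsilon=0$. So always $\Phi(x_1)=0$.

It follows that $\Phi'=0$ almost everywhere. Near the first zero of $y$ we have $\vartheta=0$, $\kappa>0$, and $g<4$. If $\omega\ne0$, then \eqref{positive} shows that $W$ vanishes on an interval, so $V\equiv0$. If $\omega=0$, then \eqref{monotone} gives $G=\chi=0$ near the tip, where $\nu>0$ and $y'\ne0$. There $W/y$ is constant and $\re W=0$. Hence $V\in\R\,iu$.
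\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:convex}}]
For $\eta=\beta$, the pair $(\Omega,\psi)=(\lambda\eta,\psi_j)$ is a spiral wave with radial linearization $(1+i\eta)L$. The operator $L$ is self-adjoint for the real $L^2$ inner product. By Lemma \ref{l:axis}, its range is the orthogonal complement of $iu$. Since $\re(1+i\eta)^{-1}\ne0$, the derivative $iu$ of the wave equation with respect to $\Omega$ does not lie in $\ran(1+i\eta)L$. The implicit function theorem, with the phase condition $\psi-\psi_j\perp i\psi_j$, now gives the family of waves.

We construct a gain path for $\eta=\beta$. Since $iu\notin\ran L$, Lyapunov--Schmidt reduction shows that the small $z\in\C$ for which $L-z$ is singular form a smooth graph over the imaginary axis. By Lemma \ref{l:axis}, a small point $i\omega$ with $\omega>0$ lies off this graph. Leave $0$ along the real axis on the same side of the graph as $i\omega$, and go to $i\omega$ within that side. Then follow the imaginary axis up to $iY$, with $Y$ large. Finally follow the circle $|z|=Y$ in the right half-plane to $Y|1+i\eta|/(1+i\eta)$.

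The operator $L-z$ is invertible along this curve except at $z=0$. On the axis this is Lemma \ref{l:axis}. On the circle it holds because $L-\Delta_m$ is bounded. Rounding the corners and multiplying the curve by $1+i\eta$ gives a gain path of constants for $(1+i\eta)L$. By openness, it remains a gain path for nearby $(\eta,\beta)$. Lemma \ref{l:criterion} completes the proof.
\end{proof}

\subsection{Arbitrary parameters and surfaces}

Now let $\eta\ne\beta$, and let \eqref{wave} be a nondegenerate spiral wave. For a bounded radial function $z$, the equation $(L-z)W=0$ takes the form
\begin{equation}\label{ode}
\ddot W=c\,W+\gamma\,\overline W,\qquad c=c_0+\frac{a^2z}{1+i\eta},\qquad\gamma:=\lambda\,\frac{1+i\beta}{1+i\eta}\,a^2u^2,
\end{equation}
where $c_0$ does not depend on $z$. Let $E(s):\C\to\C$ be the real-linear map that sends the parameter $v$ in \eqref{tip} to the value $W(s)$ of the regular solution. Fix $s_0<\varrho/3$ so small that, on $(0,s_0]$, we have $u\ne0$ and $m^2/a^2\ge\Lambda$, and $\det E>0$ whenever $|z|\le1$ there.

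The assumption $\eta\neq\beta$ enters only through the next lemma.

\begin{lemma}[Twist]\label{l:twist}
The values of $\gamma$ on $(0,s_0)$ span $\C$ over $\R$.
\end{lemma}

\begin{proof}
Otherwise $u$ has constant argument on $(0,s_0)$, so $\Delta_mu/u$ is real. The equation of the wave then gives $\Omega-\lambda\eta=\lambda(\beta-\eta)|u|^2$. Hence $|u|$ is constant, which contradicts $u(0)=0$.
\end{proof}

We temporarily allow gains that contain a point mass at $s_0$. Such a mass is a bounded operator $\mathcal V\to\mathcal V^*$. It imposes a jump condition
\[
\dot W(s_0+)-\dot W(s_0-)=\kappa\,W(s_0),\qquad\kappa\in\C.
\]
Let $|z|\le1$ on $(0,s_0)$. On this interval the regular solutions satisfy $\dot W=\dot EE^{-1}W=:\alpha W+\varpi\overline W$, where
\begin{equation}\label{riccati}
\dot\alpha+\alpha^2+|\varpi|^2=c,\qquad\dot\varpi+2(\re\alpha)\,\varpi=\gamma.
\end{equation}
Let $W_1,W_2$ be a real basis of the solutions on $[s_0,s_*)$ that satisfy the boundary or regularity condition at $s_*$. We normalize them at $s_*$, independently of $z$. The operator with gain $(z,\kappa)$ is invertible exactly when the matching determinant
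\[
d(z,\kappa):=\im(\overline{Y_1}Y_2),\qquad Y_l:=\big((\alpha+\kappa)W_l+\varpi\overline{W_l}-\dot W_l\big)(s_0),
\]
is nonzero.

\begin{lemma}[Connected fibers]\label{l:fibers}
Suppose that
\[
B(z):=\big(2i\varpi\im(\overline{W_1}W_2)+W_1\dot W_2-W_2\dot W_1\big)(s_0)\ne0.
\]
Then both sets $\{\kappa\in\C:\pm d(z,\kappa)>0\}$ are nonempty and connected.
\end{lemma}

\begin{proof}
Evaluate all functions at $s_0$. Put $k:=\alpha+\kappa$ and $P_l:=\varpi\overline{W_l}-\dot W_l$. Then
\[
d=|k|^2\im(\overline{W_1}W_2)+\im\big(k\,(\overline{P_1}W_2-\overline{P_2}W_1)\big)+\im(\overline{P_1}P_2).
\]
The discriminant is
\[
|\overline{P_1}W_2-\overline{P_2}W_1|^2-4\im(\overline{W_1}W_2)\im(\overline{P_1}P_2)=|P_1W_2-P_2W_1|^2=|B|^2>0.
\]
So $d$ vanishes exactly on a line or on a circle of positive radius, and it changes sign there.
\end{proof}

\begin{lemma}[Avoiding $B=0$]\label{l:avoid}
Let $z^1$ equal $0$ on $(0,s_0)$ and $\Lambda$ on $(s_0,s_*)$, and let $\|z\|_\infty<1$. There is a bounded function $\hat z$, arbitrarily small and supported in $(0,2s_0)$, such that $B(z+\theta z^1+\hat z)\ne0$ for all $\theta\in[0,1]$.
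\end{lemma}

\begin{proof}
We first choose $\hat z$ on $(s_0,2s_0)$. By variation of constants, the derivative of $W_1(s_0)$ in the direction $\hat z$ has the form $\int\mathcal K(s)[\hat zW_1]\,ds$. The real-linear map $\mathcal K(s)$ is invertible for small $s-s_0>0$, and $W_1$ vanishes on no interval. So this derivative is onto $\C$. By compactness, a single finite-dimensional space of smooth perturbations achieves this for all $\theta\in[0,1]$. Since $\theta$ is one-dimensional, parametric transversality gives an arbitrarily small $\hat z$ with $W_1(s_0)\ne0$ for all $\theta$.

As $W_1$ and $W_2$ are independent, $\im(\overline{W_1}W_2)$ and $W_1\dot W_2-W_2\dot W_1$ then never vanish together at $s_0$. So for each $\theta$, the equation $B=0$ excludes at most one value of $\varpi(s_0)$. This value is a smooth function of $\theta$ on a relatively open subset of $[0,1]$. Hence the excluded values form a null set in $\C$.

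We next choose $\hat z$ on $(0,s_0)$. This does not affect $W_1,W_2$, and $\varpi$ does not depend on $\theta$. Let $J:=\det E$, so that $\dot J=2(\re\alpha)J$. For a real function $\phi\in C_c^\infty((0,s_0))$ define
\[
\alpha_\phi:=\alpha+\dot\phi,\qquad\varpi_\phi(s):=\frac{e^{-2\phi(s)}}{J(s)}\int_0^s\gamma\,J\,e^{2\phi}\,\frac{ds}a.
\]
This pair agrees with $(\alpha,\varpi)$ near the tip and solves the second equation in \eqref{riccati}. The first equation defines a new coefficient $c$, and hence a perturbation $\hat z$. It is small when $\phi$ is small in $C^2$. By Lemma \ref{l:twist}, the derivative of $\phi\mapsto\varpi_\phi(s_0)$ at $\phi=0$ is onto $\C$. So an arbitrarily small $\phi$ moves $\varpi(s_0)$ out of the null set.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:general}}]
Clearly (ii) implies (iii). Since $\mathcal D_0(0)=-\mathcal L_0$ for all gains, (iii) implies (i). Assume (i). By Lemma \ref{l:criterion}, it suffices to construct a gain path in $\mathcal G_\varrho$.

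The cokernel of $L$ is spanned by a nonzero solution of the adjoint differential equation, and this solution vanishes on no interval. So there is a $z^0\in C_c^\infty((0,s_0),\C)$ with $z^0iu\notin\ran L$.

We claim that $\delta\mapsto d(\delta z^0,0)$ has a simple zero at $\delta=0$. The matching matrix $(Y_1,Y_2)$ has rank one there. If the zero were multiple, there would be a smooth family of continuous functions $W^\delta$, with $W^0=iu$, that solve $(L-\delta z^0)W^\delta=0$ on both sides of $s_0$, satisfy the conditions at both ends, and have a derivative jump of size $O(\delta^2)$. Differentiating at $\delta=0$ would give $z^0iu\in\ran L$. This proves the claim.

Let $\|z-z^1\|_\infty<1$. By the choice of $s_0$, we have $\re z+m^2/a^2>\Lambda-1$. So by \eqref{dissipative}, the operator is invertible along the whole segment from $z$ to the constant $\Lambda$. In particular, $d(z,0)$ has the sign of $d(z^1,0)$. Choose a small $\delta\ne0$ such that $d(\delta z^0,0)$ has this sign too. Apply Lemma \ref{l:avoid} to $\delta z^0$, and put $z_\theta:=\delta z^0+\theta z^1+\hat z$. For small $\hat z$, the relatively open set
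\[
\mathcal O:=\left\{(\theta,\kappa)\in[0,1]\times\C:\ d(z_\theta,\kappa)\,d(z^1,0)>0\right\}
\]
contains $(0,0)$ and $(1,0)$. By Lemma \ref{l:fibers}, its fibers over $[0,1]$ are nonempty and connected. Hence $\mathcal O$ is path connected.

Now go along straight segments from $0$ to $\delta z^0$ and on to $\delta z^0+\hat z$. Follow a path in $\mathcal O$ from $(0,0)$ to $(1,0)$, and then the segment to $\Lambda$. After smoothing in the path parameter, this curve satisfies (P1)--(P3). It lies in the span of $1$, $z^0$, $z^1$, $\hat z$, and the point mass at $s_0$. By mollification, each of these is a limit of elements of $\mathcal G_\varrho$ in the norm of operators $\mathcal V\to\mathcal V^*$. For the point mass this uses that bounded sets of $\mathcal V$ are uniformly H\"older continuous near $s_0$. By openness, we obtain a gain path in $\mathcal G_\varrho$.
\end{proof}

\end{document}
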